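\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\su}{\mathfrak{su}}
\begin{document}

\title{Center vortices as energy minima in $SU(N)$ Yang--Mills--Higgs models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the center vortices of flavour-symmetric Yang--Mills--Higgs models with arbitrary non-Abelian fields of the same $Z(N)$ charge. In the $SU(2)$ model studied by Oxman and Vercauteren, we prove that the least tension is that of the Abelian Higgs model on the whole plane $\mu^2=0$. For $\lambda\le g^2$, the cylindrical ansatz gives the least tension throughout the broken phase. For every $N$ and $k$, we then derive the sharp BPS bound $\sigma\ge 2\pi v^2k(N-k)$. It holds for all fields in an explicit family of quartic models that share the known $k$-strings. For the original potential, it holds for any gauge field and any Higgs field with values near those of the strings, so these are nonlinear local minima.
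\end{abstract}

{\bf Keywords}: center vortices, BPS bounds, Casimir law

\section{Introduction}

Lattice simulations of $SU(N)$ Yang--Mills theory show a linearly rising quark potential \cite{Bali} and a flux tube with an Abelian-like profile \cite{Cea}. At large distances the tension depends on the $N$-ality $k$ of the quarks, and the Casimir law $\sigma_k\propto k(N-k)$ is one of the candidates for this dependence \cite{LTW}.

In a dual superconductor \cite{dual}, the flux tube is a classical vortex. When $SU(N)$ is broken to its center, the vortex charge lies in $Z(N)$, which accounts for $N$-ality. A flavour-symmetric model of this kind was introduced in ref.~\cite{Oxman}. Oxman and Vercauteren \cite{OV} found that, for $N=2,3$ and vanishing mass parameter $\mu^2$, its vortex profiles obey the Nielsen--Olesen equations. For $SU(2)$, at $\mu^2=0$ and $\lambda=g^2$, they also bounded the energy by the magnetic flux along a local colour direction $n_1$. Strings obeying an exact Casimir law were later found for all $N$ \cite{OS}, and shown to be the lightest members of a family of BPS solutions labelled by representations \cite{JOS}.

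These works do not exclude a lighter string outside the ansatz. The flux of ref.~\cite{OV} is shown there to be topological when $D_in_1=0$, a condition that a general field does not satisfy. The comparison in ref.~\cite{JOS} is among solutions of first-order equations. The difficulty is that a charge in $Z(N)$ is not the integral of a local density.

In the first part of this work, we treat the $SU(2)$ model. We prove minimality against all fields on the plane $\mu^2=0$ and in an open region of parameter space, which includes the weakly type-I regime favoured by the fits discussed in ref.~\cite{OV}. In the second part, we obtain the Casimir law as a lower bound, for all $N$ and $k$. The precise statements are given in section \ref{sec:fields}.

Bogomol'nyi bounds \cite{Bog} for non-Abelian vortices are available when the group has a $U(1)$ factor \cite{UN}. BPS $Z(N)$ strings with Casimir scaling were obtained in a limit of supersymmetric models \cite{Kneipp}. A reduction to Abelian BPS equations does not by itself ensure stability: in an $SO(3)\to A_4$ model, some such vortices are linearly stable and another is unstable \cite{A4}. In the Abelian Higgs model, it has recently been shown that, for every coupling, the cylindrical vortex minimizes the energy among all finite-energy fields of winding number one \cite{Abelian}. We use that theorem once, to identify the Abelian minimum when $\lambda>g^2$.

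\section{The Yang--Mills--Higgs model}

The model of refs.~\cite{Oxman,OV} has a gauge coupling $g$ and $N^2-1$ adjoint Higgs fields, with potential
\[
V=c+\frac{\mu^2}{2}\langle\psi_A\rangle^2+\frac{\kappa}{3}f_{ABC}\langle\psi_A,\psi_B\wedge\psi_C\rangle+\frac{\lambda}{4}\langle\psi_A\wedge\psi_B\rangle^2 .
\]
Here $X\wedge Y=-i[X,Y]$, $\langle X,Y\rangle=2N\tr XY$, and $\kappa<0$. For $0\le\mu^2<2\kappa^2/9\lambda$, the broken phase is described by $\psi_A=vST_AS^{-1}$, where $v$ is the larger root of $\mu^2+\kappa v+\lambda v^2=0$. We define
\[
\gamma=\lambda/g^2,\qquad \nu=\mu^2/\lambda v^2\in[0,1/2).
\]

Let $t_A=\sqrt{2N}\,T_A$, so that $\tr t_At_B=\delta_{AB}$, $t_A\wedge t_B=c_{ABC}t_C$, and $c_{ABC}c_{ABD}=2N\delta_{CD}$. We collect the Higgs fields in a linear map $\Psi$ of $\su(N)$, through $\psi_A=v\Psi T_A$, and write $X_A=\Psi t_A$. Colour and flavour transformations multiply $\Psi$ on the left and on the right, respectively, by elements of $\M=\Ad(SU(N))$. The symbol $\|\cdot\|$ denotes the Hilbert--Schmidt norm, for both matrices and operators.

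We absorb $g$ in the gauge field and measure lengths in units of $\sqrt{2N}/gv$. The tension of a straight string is then $\sigma=v^2\E$, with
\begin{equation}
\E=\int d^2x\,\Big(\tfrac12\|B\|^2+\tfrac12\|D_i\Psi\|^2+\gamma W(\Psi)\Big),
\label{energy}
\end{equation}
\begin{equation}
W=\tfrac14\|X_A\wedge X_B\|^2-\tfrac{1+\nu}{3}\,c_{ABC}\tr\big(X_A(X_B\wedge X_C)\big)+N\nu\|\Psi\|^2+\tfrac{1-2\nu}{6}N(N^2-1).
\label{W}
\end{equation}
The index $i=1,2$ labels the transverse plane, $D_i=\partial_i+A_i\wedge$, and $B=F_{12}$.

\subsection{Center vortices and their competitors}
\label{sec:fields}

Let $p$ be an orthogonal projector of rank $k$ in $\mathbb C^N$, with $0<k<N$, and put $k'=N-k$. It splits $\su(N)=\fl\oplus\fm$ into block-diagonal and off-diagonal matrices. Let $\Pi$ be the projector on $\fm$, which has dimension $2kk'$. At $\nu=0$, the $k$-strings of refs.~\cite{OV,OS} are
\begin{equation}
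A=a(\rho)\Big(p-\frac kN\Big)d\varphi,\qquad \Psi=\Ad(e^{i\varphi p})\,\Psi_{h(\rho)},\qquad \Psi_h=1-\Pi+h\Pi .
\label{string}
\end{equation}
With $b=a'/\rho$, $n=h(1-a)/\rho$ and $\eta=1-h^2$, their energy density is
\[
kk'\Big(\frac{b^2}{2N}+h'^2+n^2+\frac{\gamma N}{2}\eta^2\Big).
\]
At $\gamma=1$, the smooth Abelian vortex \cite{JT}, which satisfies $h'=n$, $b=N\eta$ and $0\le h<1$, gives $\E=2\pi kk'$.

For $SU(2)$ and general $\nu$, the ansatz of ref.~\cite{OV} replaces $\Psi_h$ by $h_1(1-\Pi)+h\Pi$. With $u=1-h_1$, its energy is
\begin{equation}
\E=2\pi\int\rho\,d\rho\,\Big(\tfrac14b^2+h'^2+n^2+\tfrac12h_1'^2+\gamma W(h_1,h)\Big),
\label{radial}
\end{equation}
\begin{align}
W(h_1,h)&=\eta^2+2(1+\nu)u^2-\eta\,(2u^2+4\nu u)\nonumber\\
&=(\eta-2\nu u)^2+2\big[h^2+\nu(1-2\nu)\big]u^2 .
\label{W2}
\end{align}
We call $\E_{\rm cyl}$ the infimum of (\ref{radial}) over profiles with $a(0)=0$ and $h\ge0$.

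By a {\it configuration} we mean any smooth pair $(A,\Psi)$ on the plane such that $B$, $D_i\Psi$ and ${\rm dist}(\Psi,\M)$ are square integrable, and this distance tends to zero at infinity. The potentials used below grow quadratically near $\M$, so the integrability conditions just express finite energy. The charge is $k$ if, on large circles, the point of $\M$ nearest to $\Psi$ describes a loop homotopic to $\Ad(e^{i\varphi p})$. We shall prove the following.

\begin{itemize}
\item[(I)] Let $N=2$ and $k=1$. If $\mu^2=0$, then for any $\lambda>0$ every configuration has at least the minimal energy of the Abelian Higgs model with winding number one. If $\lambda\le g^2$, then for any $0\le\mu^2<2\kappa^2/9\lambda$ every configuration has $\E\ge\E_{\rm cyl}$.

\item[(II)] Let $N\ge2$ and $\lambda=g^2$, and replace $W$ by any of the quartic potentials (\ref{Wtau}). Every configuration of charge $k$ satisfies
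\begin{equation}
\sigma\ge2\pi v^2\,k(N-k),
\label{bound}
\end{equation}
with equality for the string (\ref{string}).

\item[(III)] Let $N\ge2$, $\mu^2=0$ and $\lambda=g^2$, with the original potential. Let $\Sigma$ be the set of all colour and flavour rotations of the maps $\Psi_h$, for $0\le h\le1$ and all ranks of $p$. There is an $\varepsilon_N>0$ such that (\ref{bound}) holds for every configuration of charge $k$ with ${\rm dist}(\Psi(x),\Sigma)<\varepsilon_N$ at all points. The gauge field is unrestricted.
\end{itemize}

In the proofs we may assume that $\Psi\in\M$, $D_i\Psi=0$ and $B=0$ outside a disc. To see this, use far from the origin the gauge in which $\Psi=1+\delta$, with $\delta$ normal to $\M$. The tangential part of $D_i\Psi=\partial_i\delta+A_i\wedge(1+\delta)$ controls $A_i$, so $A$, $\delta$ and $\partial\delta$ are square integrable there. Hence there are large circles $\rho=r$ on which the line integral of their squares is arbitrarily small. For $r<\rho<r+1$, take
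\[
\delta=(r+1-\rho)\,\delta(r,\varphi),\qquad A=(r+1-\rho)\,A_\varphi(r,\varphi)\,d\varphi ,
\]
and set both to zero beyond. There is no commutator in $B$, and the energy of this ring is bounded by a constant times the line integral. Since $\delta$ and $A_\varphi$ are continuous across the two circles, the junctions can be mollified with an arbitrarily small change in energy. The charge and the hypothesis of (III) are preserved.

\section{Minimal tension in $SU(2)$}

\subsection{Two profiles for a general field}

For $N=2$ we have $\M=SO(3)$, and we use the norm $|X|^2=2\tr X^2$. Any $\Psi$ can be written as $RH$, with $R\in SO(3)$ and $H$ symmetric, with eigenvalues $s_1\ge s_2\ge|s_3|$. We define the gauge-invariant Lipschitz functions
\[
h_1=s_1,\qquad h=(s_2+s_3)/2 .
\]
Off the compact set $\mathcal Z=\{h=0\}$, $R$ is the unique point of $\M$ nearest to $\Psi$, and it is smooth. In this section, $A$ denotes the gauge field in the gauge $R=1$, which is defined off $\mathcal Z$.

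In this gauge, $D_i\Psi=\partial_iH+\hat A_iH$, where $\hat A_i=A_i\wedge$ is antisymmetric and $\|\hat A_i\|^2=2|A_i|^2$. In an eigenbasis of $H$, the antisymmetric part of $D_i\Psi$ has entries $(\hat A_i)_{ab}(s_a+s_b)/2$, and $s_a+s_b\ge2h$ for $a\ne b$. The symmetric part is $\partial_iH+\frac12[\hat A_i,H]$. This is a derivative of $H$ in a rotating frame, so its squared norm is at least $\sum_a(\partial_is_a)^2$. Therefore,
\[
\tfrac12\|D_i\Psi\|^2\ge h^2|A|^2+|\nabla h|^2+\tfrac12|\nabla h_1|^2 .
\]
Almost everywhere on $\mathcal Z$ the same holds without the first term, since there $\nabla h=0$ and $|\partial_ih_1|\le\|D_i\Psi\|$.

The potential is
\[
W=\sum_{a<b}s_a^2s_b^2-4(1+\nu)s_1s_2s_3+2\nu\sum_as_a^2+1-2\nu .
\]
Putting $s_{2,3}=h\pm d$, we find
\[
W-W(h_1,h)=d^2\big[2(h_1^2-h^2)+4(1+\nu)h_1+4\nu+d^2\big]\ge0 .
\]
We now replace $h$ and $h_1$ by their minima with $1$. This does not increase (\ref{W2}). Indeed, if $h\ge1$ the new value is zero, while if $h<1<h_1$ the old value is at least the new one, $\eta^2$. Thus,
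\begin{equation}
\E\ge\int d^2x\,\Big(\tfrac14|B|^2+h^2|A|^2+|\nabla h|^2+\tfrac12|\nabla h_1|^2+\gamma W(h_1,h)\Big),
\label{reduced}
\end{equation}
where $h$ and $h_1$ take values in $[0,1]$ and equal $1$ outside a disc.

With an arbitrarily small error in (\ref{reduced}), we may further assume that $h$ vanishes near $\mathcal Z$, and that on $\{0<h<1\}$ it is smooth with finitely many critical points. For this, approximate $(1+2\epsilon)h-\epsilon$ on a large disc by a Morse function, uniformly and in $H^1$, and truncate it to $[0,1]$.

The topology enters through the holonomy. Let $\Omega$ be a bounded region with piecewise smooth boundary disjoint from $\mathcal Z$. We call it {\it odd} if the classes of $R$ on its boundary curves add up to the nontrivial element of $\pi_1(SO(3))$. Parity is additive, and any region containing $\mathcal Z$ is odd. For an odd region,
\begin{equation}
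\Phi(\Omega)\equiv\oint_{\partial\Omega}|A|\,d\ell+\int_\Omega|B|\,d^2x\ \ge\ 2\pi .
\label{holonomy}
\end{equation}

It is enough to check this for a smooth connected region. Give $SU(2)$ the bi-invariant metric defined by $|\cdot|$, in which ${\rm dist}(1,-1)=2\pi$. In a regular gauge, the holonomy around the $j$-th boundary curve lies within $\oint_j|A|$ of a center element $z_j=\pm1$, given by the class of $R$. Oddness means $\prod_jz_j=-1$. Cut $\Omega$ along arcs to obtain a disc. Its boundary holonomy is a product of conjugates of the previous ones, so it lies within $\oint_{\partial\Omega}|A|$ of $-1$. By the non-Abelian Stokes formula it also lies within $\int_\Omega|B|$ of $1$. The triangle inequality gives (\ref{holonomy}).

\subsection{Abelianization without an ansatz}

We now construct an Abelian field of winding number one whose energy does not exceed (\ref{reduced}), up to an arbitrarily small error. As the configuration may have many cores, we must first select one. We do so by uncrossing, as in the theory of odd cuts in graphs \cite{PR}.

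Cover $\mathcal Z$ by the interiors of finitely many disjoint, compact, connected smooth regions $C_j$, near which $h=0$. Consider only regions $\Omega$ whose boundaries avoid all the $C_j$. Then one of the cores, say $C$, has the property
\begin{equation}
\Phi(\Omega)\ge2\pi\quad\text{for every }\Omega\supset C,\text{ odd or not.}
\label{core}
\end{equation}
Suppose otherwise. Each $C_j$ then lies in a region $\Omega_j$ with $\Phi(\Omega_j)<2\pi$, which we can take to be polygonal. Counting boundary segments and areas gives
\[
\Phi(\Omega\setminus\Omega')+\Phi(\Omega'\setminus\Omega)\le\Phi(\Omega)+\Phi(\Omega') .
\]
So, when two regions overlap, the overlap can be removed from one of them while keeping $\Phi<2\pi$. The union is unchanged, and after finitely many steps the regions are disjoint. They contain all the cores, so one of them is odd. This contradicts (\ref{holonomy}).

Let $\varphi$ be the polar angle about an interior point of $C$. Let $\alpha_0$ be a smooth Abelian gauge field equal to $d\varphi$ outside $C$. We take the Higgs field $he^{i\varphi}$ and the gauge field $\alpha=\alpha_0+\beta$, with $\beta$ smooth and compactly supported. The number
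\[
\Delta^2=\inf_\beta\int d^2x\,\Big(\tfrac14({\rm curl}\,\alpha)^2+h^2|\alpha-d\varphi|^2\Big)
\]
is the squared $L^2$ distance from $(\frac12{\rm curl}\,\alpha_0,0)$ to the subspace of pairs $(\frac12{\rm curl}\,\beta,h\beta)$. Hence $\Delta$ is the supremum of $\frac12\int w\,{\rm curl}\,\alpha_0$ over unit vectors $(w,J)$ orthogonal to that subspace.

Orthogonality implies $w\in H^1$ and $|\nabla w|=2h|J|$. In particular, $w$ is constant near each core, and $\frac12\int w\,{\rm curl}\,\alpha_0=\pi w|_C$. We may assume $w|_C>0$. By (\ref{core}) and the coarea formula, applied first to smooth compactly supported approximations of $w$,
\begin{align*}
2\pi w|_C&\le\int_0^{w|_C}\Phi(\{w>s\})\,ds\le\int d^2x\,\big(|w||B|+2h|J||A|\big)\\
&\le2\Big[\int d^2x\,\big(\tfrac14|B|^2+h^2|A|^2\big)\Big]^{1/2}.
\end{align*}
Thus $\Delta^2$ is at most the contribution of the first two terms in (\ref{reduced}).

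At $\nu=0$ we have $W(h_1,h)\ge(1-h^2)^2$, and so
\begin{equation}
\E\ge\inf\int d^2x\,\Big(\tfrac14({\rm curl}\,\alpha)^2+|(\nabla-i\alpha)\phi|^2+\gamma(1-|\phi|^2)^2\Big),
\label{abelian}
\end{equation}
where the infimum is over Abelian fields of winding number one. This is the first part of (I). By ref.~\cite{Abelian}, the infimum is the energy of the Nielsen--Olesen vortex. Its embedding (\ref{string}) is therefore an absolute minimum of the $SU(2)$ model for every $\lambda$.

\subsection{Cylindrical symmetry for $\lambda\le g^2$}

We now allow $0\le\nu<1/2$, so that $h_1$ is no longer frozen. We estimate (\ref{reduced}) on the level curves of $h$, a device familiar from Ginzburg--Landau theory \cite{Sandier}. Ref.~\cite{Abelian} is not needed here.

Let $h^*(\rho)$ and $h_1^*(\rho)$ be the nondecreasing radial functions whose sublevel sets have the same areas as those of $h$ and $h_1$. Rearrangement does not increase $\int|\nabla h_1|^2$, and does not decrease the integral of a product of two nonnegative functions \cite{LL}. By the first line of (\ref{W2}), it therefore does not increase $\int W$.

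The function $h^*$ rises from $0$ to $1$ on an interval $[\rho_0,\rho_1]$ with $\rho_0>0$. Inside this interval we define
\[
a(\rho)=\min\Big(1,\ \frac1{2\pi}\int_{h<h^*(\rho)}|B|\,d^2x\Big).
\]
We extend $a$ to $\rho<\rho_0$ with constant $b$ and $a(0)=0$. Beyond $\rho_1$, we raise it to $1$ with constant $b$ over a very wide ring, whose magnetic energy is arbitrarily small. For $\rho<\rho_1$, $b$ is at most an area average of $|B|$, so the integral of $b^2$ there is at most $\int|B|^2$.

On a regular level curve $h=h^*(\rho)$, write $\oint|\nabla h|=2\pi\rho\,q$. Since $\oint|\nabla h|^{-1}=2\pi\rho/h^{*\prime}$, the Cauchy--Schwarz and isoperimetric inequalities give $q\ge h^{*\prime}$. Also, (\ref{holonomy}) gives $\oint|A|\ge2\pi(1-a)$. With $n=h^*(1-a)/\rho$, Cauchy--Schwarz then yields
\[
\oint\frac{|\nabla h|^2+h^2|A|^2}{|\nabla h|}\ge2\pi\rho\Big(q+\frac{n^2}{q}\Big)\ge\frac{2\pi\rho}{h^{*\prime}}\Big[2nh^{*\prime}+(h^{*\prime}-n)_+^2\Big].
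\]

From now on we drop the stars, and put $\zeta=h'-n$, $\zeta_\pm=\max(\pm\zeta,0)$, and $\omega=b-2\eta$. An integration by parts gives
\begin{equation}
\int 2nh'\rho\,d\rho=1-\int\eta\,b\,\rho\,d\rho .
\label{parts}
\end{equation}
Consider the functionals
\[
\E_\epsilon=2\pi+2\pi\int\rho\,d\rho\,\Big(\zeta_+^2+\epsilon\zeta_-^2+\tfrac14\omega^2+\tfrac12h_1'^2+\gamma W-\eta^2\Big).
\]
By the coarea formula, we have shown that $\E\ge\E_0(a,h,h_1)$, up to an arbitrarily small error. The ansatz energy (\ref{radial}) is $\E_1$. It remains to show that nothing is gained by omitting $\zeta_-^2$.

For $\gamma\le1$, the function $\gamma W-\eta^2$ is concave in $\eta$. On our profiles, its derivative with respect to $\eta$ is $-M$, where
\[
M(\rho)=2(1-\gamma)\eta+\gamma(2u^2+4\nu u)
\]
is nonnegative, nonincreasing, Lipschitz and compactly supported. Keeping $M$ fixed, and for $0<\epsilon<1$, we minimize
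\[
I_\epsilon(\tilde a,\tilde h)=\int\rho\,d\rho\,\Big(\tilde\zeta_+^2+\epsilon\tilde\zeta_-^2+\tfrac14\tilde\omega^2+M\tilde h^2\Big)
\]
over profiles with $\tilde a(0)=0$, $\tilde h\ge0$, and $\tilde b,\tilde h',\tilde n,\tilde\eta\in L^2(\rho\,d\rho)$. These conditions force $\tilde h\to0$ along a sequence $\rho\to0$, and $\tilde\eta(1-\tilde a)\to0$ along a sequence $\rho\to\infty$. So (\ref{parts}) applies, and
\[
I_\epsilon\ge\epsilon\int\rho\,d\rho\,\big(\tfrac14\tilde b^2+\tilde h'^2+\tilde n^2+\tilde\eta^2\big)-\epsilon .
\]
A minimizing sequence thus has $|\tilde a|\le{\rm const}\cdot\rho$, and a subsequence converges weakly in $H^1_{\rm loc}(0,\infty)$ to a pair in the same class. The integrand is nonnegative and convex in the derivatives, so the limit is a minimizer.

The constraint $\tilde h\ge0$ produces no multiplier. Indeed, if $\tilde h^2$ is replaced by $\tilde h_+^2$ in $\tilde\omega$ and in the last term, the functional is differentiable for either sign of $\tilde h$, and it does not increase under $\tilde h\to\tilde h_+$. With $z=\tilde\zeta_+-\epsilon\tilde\zeta_-$, the Euler--Lagrange equations are
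\[
\tilde\omega'=4\tilde hz,\qquad(\chi z)'=\chi\tilde h\,(\tilde\omega+M),\qquad\chi=\rho\,\exp\int_1^\rho\frac{1-\tilde a(s)}{s}\,ds .
\]

Suppose that $z<0$ on a maximal interval. There, $\tilde\omega+M$ is nonincreasing. At the left end $\chi z$ vanishes; if that end is the origin, this holds along a sequence, because $\chi=O(\rho^2)$ and $z\in L^2(\rho\,d\rho)$. Since $\chi z$ becomes negative, $\tilde\omega+M<0$ at some point of the interval. From that point on, $\chi z$ cannot increase, so the interval extends to infinity. But then $\tilde\omega$ stays below a negative constant, which contradicts $\tilde\omega\in L^2(\rho\,d\rho)$.

Hence $\tilde\zeta_-=0$, and $I_1=I_\epsilon$ at the minimizer. By concavity,
\[
\E_1(\tilde a,\tilde h,h_1)-\E_\epsilon(a,h,h_1)\le2\pi\big[I_1(\tilde a,\tilde h)-I_\epsilon(a,h)\big]\le0 .
\]
Letting $\epsilon\to0$, we obtain $\E_{\rm cyl}\le\E_0(a,h,h_1)$. This completes the proof of (I).

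\section{The BPS point in $SU(N)$}

In this section, $\gamma=1$ and $\nu=0$. We read the colour direction of the flux from the gauge field, through the holomorphic structure that it defines. This idea comes from the work of Atiyah and Bott on two-dimensional Yang--Mills theory \cite{AB}.

\subsection{A topological flux for arbitrary fields}

After a regular gauge transformation, a configuration of charge $k$ agrees outside a disc with (\ref{string}) at $a=h=1$. Add to $A$ a multiple of the identity that equals $(k/N)d\varphi$ outside the disc. This does not affect adjoint fields. The frame $e^{i\varphi p}$ is now parallel near infinity, so the fields extend smoothly to a Hermitian bundle $\mathcal V$ on the Riemann sphere, of rank $N$ and degree $k$.

Let $D_\pm=D_1\pm iD_2$. The operator $D_+$ makes $\mathcal V$ holomorphic. By Grothendieck's theorem \cite{Gro}, $\mathcal V$ is a sum of holomorphic line bundles, of degrees $d_1\ge\dots\ge d_N$, with $\sum d_j=k$. Let $\mathcal F$ be the sum of the first $k$. Then $\deg\mathcal F\ge k$, because either $d_k\ge1$, or all the later degrees are nonpositive.

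From now on, $p=p(x)$ is the orthogonal projector on $\mathcal F$. The operator $PX=pX(1-p)$ projects on the holomorphic subbundle $\N={\rm Hom}(\mathcal V/\mathcal F,\mathcal F)$ of the complexified adjoint bundle. Let $\nabla_i=PD_i$ be its connection and $\mathcal B=\frac12[\nabla_-,\nabla_+]$ its curvature. Then
\begin{equation}
\frac1{2\pi}\int d^2x\,\Tr\mathcal B=\deg\N=N\deg\mathcal F-k^2\ge kk' .
\label{degree}
\end{equation}

Since $D_+$ preserves $\N$, the operator $D_-$ preserves $\N^\perp$. This has two consequences. First, with $\Theta=(1-P)D_-P$ and $\hat BX=P[B,X]$,
\begin{equation}
\mathcal B=\hat B-\tfrac12\Theta^\dagger\Theta\le\hat B .
\label{gauss}
\end{equation}
Second, the field $\phi=P\Psi$, which maps the complexified flavour space to $\N$, satisfies $\nabla_-\phi=PD_-\Psi$. As $\Psi$ is real,
\begin{equation}
\|\nabla_-\phi\|^2\le\|D_-\Psi\|^2=\|D_i\Psi\|^2 .
\label{kinetic}
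\end{equation}

To use the sign in (\ref{gauss}) for large Higgs fields, we need a truncated form of the Bogomol'nyi identity:
\begin{equation}
\tfrac12\int d^2x\,\|\nabla_-\phi\|^2\ge\int d^2x\,\Tr\big[\mathcal B\min(\phi\phi^\dagger,1)\big].
\label{truncated}
\end{equation}
To prove it, let $f$ be smooth, with $f(s)=s$ near zero and $0\le f'\le1$. Put $\vartheta(s)=f(s)/s$ and $T(\phi)=\vartheta(\phi\phi^\dagger)\phi$. The map $T$ is the gradient of a real function. Hence the complex-linear and antilinear parts of its differential, $L$ and $L'$, are symmetric for the real inner product. Choose bases in which $\phi_{ab}=\sqrt{s_a}\,\delta_{ab}$, and set $s_b=0$ for the extra columns. Then $L$ multiplies the entry $ab$ by
\[
\vartheta(s_a)+s_b\,\frac{\vartheta(s_a)-\vartheta(s_b)}{s_a-s_b}=\frac{f(s_a)-f(s_b)}{s_a-s_b}\in[0,1],
\]
with the quotient read as a derivative when $s_a=s_b$. We have $\nabla_\pm T=L\nabla_\pm\phi+L'\nabla_\mp\phi$. Integrating $(T,[\nabla_-,\nabla_+]\phi)$ by parts on the sphere and taking the real part, the terms with $L'$ cancel, and
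\[
2\int\Tr\big[\mathcal Bf(\phi\phi^\dagger)\big]=\int\big[(\nabla_-\phi,L\nabla_-\phi)-(\nabla_+\phi,L\nabla_+\phi)\big]\le\int\|\nabla_-\phi\|^2 .
\]
Letting $f(s)\to\min(s,1)$ uniformly gives (\ref{truncated}).

On $\N$, define
\[
Y=1-\phi\phi^\dagger=P(1-\Psi\Psi^T)P ,
\]
with positive and negative parts $Y_\pm\ge0$. Combining (\ref{degree})--(\ref{truncated}), we get
\begin{equation}
2\pi kk'\le\int d^2x\,\Big(\tfrac12\|D_i\Psi\|^2+\Tr\hat BY_+\Big).
\label{master}
\end{equation}

A fibre of $\N$ is a space of $k\times k'$ matrices, on which $\hat BX=B_{11}X-XB_{22}$, with $B_{11}$, $B_{22}$ the diagonal blocks of $B$. Therefore, for any Hermitian $Y$,
\[
\Tr\hat BY\le\tfrac12\|B\|^2+U(Y),\qquad U(Y)=\tfrac12\|Y_1\|^2+\tfrac12\|Y_2\|^2 ,
\]
where $Y_1$ and $Y_2$ are the partial traces of $Y$ on $\mathbb C^k\otimes\mathbb C^{k'}$. Decompose orthogonally $Y=y1+Y'\otimes1+1\otimes Y''+Y'''$, with $Y'$, $Y''$ traceless and $Y'''$ having zero partial traces. Then
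\[
Q(Y)\equiv\tfrac N2\|Y\|^2-U(Y)=\tfrac k2\|Y'\otimes1\|^2+\tfrac{k'}2\|1\otimes Y''\|^2+\tfrac N2\|Y'''\|^2 .
\]
In particular, $\frac12\|Y^\circ\|^2\le Q(Y)\le\frac N2\|Y\|^2$, where $\circ$ denotes the traceless part. Since $Q$ is a nonnegative quadratic form, $\frac12Q(Y)\le Q(Y_+)+Q(Y_-)$. It follows that $U(Y_+)\le\frac N2\|Y\|^2-\frac12Q(Y)$.

Inserting this in (\ref{master}), we arrive at an algebraic criterion. {\it The bound (\ref{bound}) holds if, at every value taken by $\Psi$ and for every projector $p$ of rank $k$, the potential is at least}
\begin{equation}
\tfrac N2\|Y\|^2-\tfrac12Q(Y).
\label{criterion}
\end{equation}

\subsection{Models with an unrestricted Casimir bound}

Put $t_0=X_0=1/\sqrt N$, thus extending $\Psi$ by $\Psi1=1$, and let $I,J,K$ run from $0$ to $N^2-1$. We define
\begin{align*}
W_0&=\tfrac N4\|1-\Psi\Psi^T\|^2,\\
W_1&=\tfrac12\tr(X_IX_IX_JX_J)-\tfrac23\tr(t_It_Jt_K)\tr(X_KX_JX_I)+\tfrac16N^3,
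\end{align*}
\begin{equation}
W_\tau=(1-\tau)W_0+\tau W_1,\qquad0<\tau\le\tfrac12 .
\label{Wtau}
\end{equation}
Up to a constant, $W_1$ arises from $W$ by expanding the commutators and keeping one of the two orderings in each term. The potentials $W_\tau$ are quartic and have the full colour and flavour symmetry, so they belong to the general class considered in ref.~\cite{JOS2}.

The real operator $1-\Psi\Psi^T$ has conjugate blocks $Y$ and $\bar Y$ on the orthogonal subspaces $\N$ and $\N^\dagger$. Hence
\begin{equation}
W_0\ge\tfrac N2\|Y\|^2 .
\label{W0}
\end{equation}

To estimate $W_1$, take any orthonormal basis of $\mathbb C^N$, with matrix units $E_{ij}$. Let
\[
\chi_{ij}=\Psi^TE_{ij}=t_I(X_I)_{ji},\qquad h_{ij}=\|\chi_{ij}\|=h_{ji}.
\]
The diagonal entries of $X_IX_I$ are $\sum_jh_{ij}^2$. The cubic invariant equals $\sum_{ijl}\tr(\chi_{ij}\chi_{jl}\chi_{li})$, and each term has modulus at most $h_{ij}h_{jl}h_{li}$. Therefore,
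\begin{equation}
W_1\ge\tfrac16\sum_{i,j,l}w(h_{ij},h_{jl},h_{li}),\qquad w(x,y,z)=x^2y^2+y^2z^2+z^2x^2+1-4xyz .
\label{triples}
\end{equation}
The arithmetic--geometric mean inequality gives $w\ge0$. We also have the identity
\[
w=(1-y^2)(1-z^2)+(xy-z)^2+(xz-y)^2 .
\]

Now choose the basis adapted to $p$, with $Y_1$ and $Y_2$ diagonal. The diagonal entries of $Y$ are $1-h_{ij}^2$, for $i\le k<j$. In (\ref{triples}), discard the triples that lie within one block. Each remaining triple has two pairs that cross between the blocks, and we take these as $y$ and $z$. This gives
\begin{equation}
W_1\ge\tfrac12\sum_{i\le k}\Big[\sum_{j>k}(1-h_{ij}^2)\Big]^2+\tfrac12\sum_{j>k}\Big[\sum_{i\le k}(1-h_{ij}^2)\Big]^2=U(Y).
\label{W1}
\end{equation}
By (\ref{W0}) and (\ref{W1}), $W_\tau\ge\frac N2\|Y\|^2-\tau Q(Y)$ for all $\Psi$ and $p$. So the criterion (\ref{criterion}) is met.

At $\Psi=\Psi_h$, we have $\chi_{ij}=h_{ij}E_{ij}$, with $h_{ij}=1$ within a block and $h_{ij}=h$ across. All the inequalities above become equalities, and $W_\tau=\frac N2kk'\eta^2$. The string (\ref{string}) therefore has $\E=2\pi kk'$. This proves (II).

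These models break $SU(N)$ to $Z(N)$, with vacuum manifold exactly $\M$. Indeed, $W_\tau=0$ requires $\Psi$ to be orthogonal, so that all $h_{ij}=1$, and it requires $\tr(\chi_{ij}\chi_{jl}\chi_{li})=1$. Equality in Cauchy--Schwarz then gives $\chi_{ij}\chi_{jl}=\chi_{il}$. The $\chi_{ii}$ are thus Hermitian projectors that sum to $1$, and so they are mutually orthogonal. The $\chi_{ij}$ are then a system of matrix units, which means that $\Psi\in\M$. Finally, at $\Psi=1+\delta$, with $\delta_A=\delta t_A$ and $Z=\delta_At_A$, the quadratic part of $W_1$ is
\[
N\|\delta\|^2+\tfrac12\|Z+Z^\dagger\|^2-2\|Z\|^2=N\|\delta\|^2-\tfrac12\|t_A\wedge\delta_A\|^2=N\|\delta_\perp\|^2 ,
\]
where $\delta_\perp$ is the component normal to $\M$. All physical Higgs modes are massive.

\subsection{The original potential}

We return to $W$, and at first keep $p$ fixed. Write $\Psi=\Lambda+\Xi$ with $\Xi=\Pi\Psi$, and let $G=\Xi\Xi^T$, acting on $\fm$. For a small $\epsilon\in(0,1/8]$, define
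\[
F(\Psi)=W(\Psi)-\tfrac N4\|1-G\|^2+\epsilon\|G^\circ\|^2 .
\]
The diagonal blocks of $1-G$ on $\N\oplus\N^\dagger$ are $Y$ and $\bar Y$. Hence $W-F\ge\frac N2\|Y\|^2-2\epsilon\|Y^\circ\|^2$, and $F\ge0$ implies the criterion (\ref{criterion}). We will show that $F\ge0$ near every $\Psi_h$ with $0\le h\le1$.

The algebra $\fl$ acts irreducibly on $\fm$, with Casimir $N$, which is half that of the adjoint representation. The gradient of $W$ is $X_B\wedge(X_A\wedge X_B-c_{ABC}X_C)$. At $\Psi_h$, the bracket is nonzero only for $A,B\in\fm$, where it equals $-\eta\,t_A\wedge t_B$. The gradient is then $-Nh\eta\,\Pi$, the same as that of $\frac N4\|1-G\|^2$. So $F$ and $dF$ vanish on the curve $\Psi_h$ and on its flavour rotations.

We also need the second variation of $W$ at the orthogonal projector on a subalgebra $\fk$, which is a critical point. Expanding (\ref{W}) and using the Jacobi identity, the quadratic part is
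\begin{align}
W^{(2)}={}&\tfrac12\sum_{A,B\in\fk}\|t_B\wedge\delta_A\|^2-\tfrac12\Big\|\sum_{A\in\fk}t_A\wedge\delta_A\Big\|^2\nonumber\\
&+\tfrac12\sum_{B\in\fk,\,A\perp\fk}\Big(\|t_B\wedge\delta_A-\delta(t_B\wedge t_A)\|^2-\|\delta(t_B\wedge t_A)\|^2\Big).
\label{hessian}
\end{align}
Suppose $\delta$ takes values in a $\fk$-module with Casimir $C>0$. The first line is then $C/2$ times the squared distance from $\delta|_\fk$ to the maps $t_A\mapsto Z\wedge t_A$. The second line is half the difference between the Casimir operators of ${\rm Hom}(\fk^\perp,\su(N))$ and of $\fk^\perp$, evaluated on $\delta$.

Below we use twice a consequence of Taylor's formula. If a function and its differential vanish on a submanifold, and its Hessian at a point of the submanifold is positive in the transverse directions, then the function is nonnegative near that point.

\subsubsection{Near the vacuum}

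Take $\fk=\su(N)$ in (\ref{hessian}), and put $\varsigma=\frac12\Pi(\delta+\delta^T)\Pi$. The quadratic part of $F$ at $\Psi=1$ is
\[
N\|\delta_\perp\|^2-N\|\varsigma\|^2+4\epsilon\|\varsigma^\circ\|^2 .
\]
It is nonnegative, because $\varsigma$ is an orthogonal component of $\delta_\perp$. Its kernel is spanned by $\Pi$ and the tangent space of $\M$. This is the tangent space of the manifold of flavour rotations of the $\Psi_h$. Hence $F\ge0$ near $\Psi=1$.

\subsubsection{Intermediate values of $h$}

The colour rotation $\Ad(2p-1)$ reverses $\Xi$ and fixes $\Lambda$. So we can write
\[
F(\Lambda+s\Xi)=F(\Lambda)+s^2F_2(\Lambda,\Xi)+s^4F_4(\Xi).
\]
Let $e_a$ be an orthonormal eigenbasis of $G$, with eigenvalues $g_a$. Since $\sum_b\|e_a\wedge e_b\|^2=N$,
\begin{align*}
F_4&=-\tfrac18\sum_{a,b}\|e_a\wedge e_b\|^2(g_a-g_b)^2+\epsilon\|G^\circ\|^2\\
&=-\tfrac18\sum_{C\in\fl}\|[\,t_C\wedge\,,G\,]\|^2+\epsilon\|G^\circ\|^2 .
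\end{align*}
By irreducibility, the last sum is a positive definite quadratic form in $G^\circ$. We fix $\epsilon$ so small that $F_4\le0$. Then $F$ is concave in $s^2$, and
\begin{equation}
F(\Lambda+s\Xi)\ge(1-s^2)F(\Lambda)+s^2F(\Lambda+\Xi),\qquad0\le s\le1 .
\label{concave}
\end{equation}

Next, $F(\Lambda)\ge0$ for $\Lambda$ near $1-\Pi$. Indeed, up to a constant, $F(\Lambda)$ is the sum of the values of $W$ on the $\su(k)$ and $\su(k')$ colour components of $\Lambda$. The two terms are independent and are treated alike, and a block of size one contributes a constant. For the first term, use (\ref{hessian}) with $\fk=\su(k)$, $k\ge2$, and $\delta$ valued in $\fk$.

The first line is nonnegative, with a kernel of dimension $k^2-1$. The space $\fk^\perp$ consists of singlets and $k'$ copies of the fundamental representation. On the singlets, the second line is $k\|\delta\|^2$. The product of the adjoint and the fundamental contains the fundamental once, and its other components have Casimirs larger by $2k\pm2$. So the second line is nonnegative, with a kernel of dimension $2kk'$. The flavour rotations generated by $\fk\oplus\fm$ give $k^2-1+2kk'$ independent null directions, and therefore account for the whole kernel. This proves the assertion.

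Together with (\ref{concave}), it gives
\begin{equation}
F(\Lambda+s\Xi)\ge0\quad\text{for }\Lambda+\Xi\text{ near }1\text{ and }0\le s\le1 .
\label{cone}
\end{equation}
These points cover a neighbourhood of each $\Psi_h$ with $0<h\le1$.

\subsubsection{The vortex core}

At $h=0$ we must also consider the other directions of $\Xi$. Taking $\fk=\fl$ and $\delta=\Xi$ in (\ref{hessian}), and adding the term $\frac N2\|\Xi\|^2$ that comes from $F-W$, we find
\[
F_2(1-\Pi,\Xi)\ge\tfrac N2\|\Xi(1-\Pi)\|^2+\tfrac12\sum_{B\in\fl,\,A\in\fm}\|t_B\wedge\Xi t_A-\Xi(t_B\wedge t_A)\|^2 .
\]
Normalize $\|\Xi\|=\|\Pi\|$. By Schur's lemma, the right-hand side vanishes only on the circle $\Xi=\Ad(e^{i\theta p})\Pi$. Near this circle, a colour rotation that fixes $\Lambda$ brings us to (\ref{cone}). Away from it, $F_2\ge c_0>0$ uniformly for $\Lambda$ near $1-\Pi$, so that $F\ge c_0s^2-O(s^4)\ge0$ for small $s$. Hence $F\ge0$ near $\Psi_0$ as well.

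Finally, we let $p$ vary. A point of $\Sigma$ has $1-\Psi\Psi^T=\eta\Pi'$, where $\Pi'$ belongs to some projector $p'$, and there $W=\frac N4\|\eta\Pi'\|^2$. The operator $1-G$ is the compression of $\eta\Pi'$ to $\fm$. Therefore $F>0$, unless $\eta=0$ or $\Pi'=\Pi$. In those two cases $\Psi$ is a flavour rotation of some $\Psi_h$, near which we have shown $F\ge0$. A small change of $p$ can be undone by a small colour rotation. By compactness of $\Sigma$ and of the set of projectors, $F\ge0$ for all $p$ on a fixed neighbourhood of $\Sigma$. This proves (III).

For $N\ge3$, the criterion (\ref{criterion}) cannot hold at every $\Psi$, because $W$ has other zeros. Let $t_1,t_2,t_3$ be the Pauli matrices of a $2\times2$ block, divided by $\sqrt2$. Take $X_A=\sqrt2L_A$ for $A=1,2,3$, where the $L_A$ have spin $(N-1)/2$, and set the other fields to zero. This is the fuzzy-sphere solution known from matrix models \cite{ABNN}. Both the quartic and the cubic invariant in (\ref{W}) equal $8\tr L_AL_A=2N(N^2-1)$, so $W=0$. However, if $p$ projects on the $k$ highest eigenvalues of $L_3$, then $\phi$ has rank one, which is less than $kk'$, and (\ref{criterion}) is positive. The potentials $W_\tau$ lift these zeros while keeping the strings (\ref{string}).

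\section{Conclusions}

To identify a center vortex with the confining string, one needs to know that no other field of the same $N$-ality is lighter. For the $SU(2)$ model, ref.~\cite{OV} addressed this at the BPS point, with a flux that is topological on a restricted set of fields. We have removed that restriction and extended the conclusion in two directions. On the plane $\mu^2=0$, the full minimization problem reduces to the Abelian one for every coupling. For $\lambda\le g^2$, the three-profile ansatz gives the least tension throughout the broken phase.

For general $N$, the holomorphic structure of the gauge field provides a flux that is at least $2\pi k(N-k)$ for every field of charge $k$. It turns the Casimir law of refs.~\cite{OS,JOS} into a lower bound. The $k$-strings are absolute minima in the models (\ref{Wtau}). In the original model, they are minima against arbitrary changes of the gauge field combined with uniformly small changes of the Higgs fields.

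Two cases are not settled here. One is $SU(2)$ with both $\mu^2>0$ and $\lambda>g^2$. The other is the original potential for $N\ge3$ with Higgs fields far from $\Sigma$, where a proof would have to take into account the additional zeros of $W$.

\end{document}
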